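\documentclass{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\diverg}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\BNorm}[2]{\Big\|#1\Big\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dy}{\mathscr{D}}
\newcommand{\ee}{\mathbf{e}}

\swapnumbers
\numberwithin{equation}{section}
\makeatletter
  \let\c@subsection\c@equation
\makeatother
\theoremstyle{plain}
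\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Non-local systems and the parabolic Kato problem]{The $H^{\infty}$-calculus of non-local first-order systems\\ and the parabolic Kato problem in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider operators $AD$, where $A$ is a bounded measurable matrix function and $D$ is a Fourier multiplier of constant rank, homogeneous under possibly anisotropic dilations. The symbol need not be a polynomial, or even differentiable. We prove that bisectoriality and coercivity in $L^2$ persist on an open interval of exponents $p$, and give a bounded $H^{\infty}$-calculus in $L^p$ on all of this interval. Kato square root estimates for non-stationary Stokes, higher-order and fractional evolution operators follow. For $\partial_t-\diverg B(x,t)\nabla$ with measurable coefficients, the square root estimate holds in $L^p$, $p>2$, exactly when the Meyers gradient estimate does, and these $p$ form a non-empty open interval. For real equations it also holds for all $1<p\leq 2$. The method builds on the stability argument of Hyt\"onen and McIntosh.
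\end{abstract}

\maketitle

\section{Introduction}

For $0\leq\omega<\pi/2$, let $S_\omega$ be the closed double sector of half-angle $\omega$ around the real axis. A closed operator $T$ on a Banach space is \emph{bisectorial} if, for some $\omega$, the operators $(I+\tau T)^{-1}$ exist and are uniformly bounded for $\tau\notin S_\omega$. Let $\omega<\omega'<\omega''<\pi/2$. If $f$ is holomorphic inside $S_{\omega''}$, bounded, and decays like a power at $0$ and $\infty$, one sets
\begin{equation}\label{eq:cauchy}
  f(T):=\frac{1}{2\pi i}\int_{\partial S_{\omega'}}f(\lambda)(I-\lambda^{-1}T)^{-1}\frac{\ud\lambda}{\lambda}.
\end{equation}
We say that $T$ has a \emph{bounded $H^\infty$-calculus} if $\|f(T)\|\lesssim\Norm{f}{\infty}$ for some choice of $\omega''$. On a reflexive space the calculus then extends to all bounded holomorphic functions. Among them is $\sgn z=\sqrt{z^2}/z$, which produces square root estimates.

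The basic example is $T=AD$, where $D$ is a first-order system with constant coefficients and $A$ is a bounded multiplication operator. Its calculus in $L^2$ was obtained in \cite{AKM,AAM}, by an extension of the solution of Kato's problem \cite{AHLMT}. Hyt\"onen, McIntosh and Portal \cite{HMP} characterized the calculus in $L^p$ by resolvent estimates on an interval of exponents. Hyt\"onen and McIntosh \cite{HM} then showed that such estimates spread from one exponent to its neighbours; see also \cite{AS}. In all these papers $D$ is a differential operator. Its commutators with cut-off functions are multiplications, and so the resolvents of $AD$ decay rapidly off the diagonal.

Several natural problems lead to a non-local $D$. The main one concerns the parabolic operator $\cH=\partial_t-\diverg B(x,t)\nabla$, with $B$ elliptic and merely measurable in all variables. Here $D$ contains half a time derivative, and Kato's problem in $L^p$ asks for which $p$ one has
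\begin{equation}\label{eq:Kp}
  \Norm{\sqrt{\cH}u}{p}\eqsim\Norm{\nabla u}{p}+\Norm{\partial_t^{1/2}u}{p}.
\end{equation}
The case $p=2$ is a theorem of Auscher, Egert and Nystr\"om \cite{AEN}. Recently, Baadi, Egert and Kosmala \cite{BEK} treated the Riesz transform inequality, which is the estimate $\gtrsim$, for exponents $p\leq2$; see \cite{Baadi} for degenerate coefficients. We know of no earlier result on this inequality for $p>2$, or on the opposite one for $p<2$. In particular, \eqref{eq:Kp} for general $B$ seems to have been open for every $p\neq2$. Other non-local square root problems have been solved in $L^2$ one at a time: for the stationary Stokes operator \cite{HT} (with an $L^p$ theory in \cite{Haardt1}), for fractional elliptic operators \cite{Haardt2}, and for kinetic operators \cite{Nys}.

This paper has two main results. Theorem~\ref{thm:main} removes locality from the first-order theory. It gives the $H^\infty$-calculus of $AD$, on an open interval around $p=2$, for homogeneous multipliers $D$ of constant rank with an arbitrarily small amount of regularity. To our knowledge this is new even for $p=2$. Theorem~\ref{thm:parabolic} determines all $p>2$ for which \eqref{eq:Kp} holds, and proves \eqref{eq:Kp} below $2$ on the open range where the resolvents of $\cH$ are bounded. For real equations, this decides \eqref{eq:Kp} for every $p\in(1,\infty)$.

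Our guide is the argument of \cite{HM}, which has two steps. First, the splitting of $L^p$ into the kernel and the range of $AD$ is expressed as the invertibility of one bounded operator, and this property is stable in $p$ by the theorems of \v{S}ne\u{\i}berg and Kalton--Mitrea \cite{Sneiberg,KM}. Second, estimates on the range are extrapolated downwards by a Calder\'on--Zygmund decomposition of a potential, and upwards by duality. We place the operator of the first step at the end of a family $I+\mu\Phi(\tau)$ that encodes all the resolvents. Uniform invertibility of this family is stable in $p$, and also under small changes of $\Phi$. We may therefore cut off the long tails of the kernels in $\Phi$. A cut at $2^M$ times the natural scale restores rapid off-diagonal decay, costs a power of $M$ in the estimates, and makes an error exponentially small in $M$. Holomorphic dependence on the kernel lets us sum these errors. In linear problems such a balance is classical; see \cite{DR}. The second step of \cite{HM}, adapted to a non-local Sobolev space, then yields the exact range in \eqref{eq:Kp}.

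The results are stated in Section~\ref{sec:setup}. Theorem~\ref{thm:main} is proven in Sections~\ref{sec:begin}--\ref{sec:conclusion}, and Theorem~\ref{thm:parabolic} in Section~\ref{sec:parabolic}.

\section{Set-up and main results}\label{sec:setup}

Exponents $p,q,r$ lie in $(1,\infty)$, and $L^p:=L^p(\R^n;\C^N)$. An operator $T$ on $L^2$ is \emph{$L^p$-bounded} if $\Norm{Tf}{p}\lesssim\Norm{f}{p}$ on $L^2\cap L^p$. We fix real numbers $a_1,\dots,a_n\geq1$ and put
\begin{equation*}
  \delta_tx:=(t^{a_1}x_1,\dots,t^{a_n}x_n),\qquad\rho(x):=\max_j|x_j|^{1/a_j},\qquad\nu:=a_1+\dots+a_n.
\end{equation*}
Balls and distances $\rho(X,Y)$ refer to the metric $\rho(x-y)$.

\subsection{The multiplier $D$}
Let $\mathcal{W}_\eps$ be the Banach algebra of Fourier transforms of functions $\kappa$ with $\int|\kappa|(1+\rho)^\eps<\infty$. We consider a Fourier multiplier $D$ with an $N\times N$ symbol such that, for some $m>0$ and $\eps>0$,
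\begin{equation*}\tag{D0}\label{eq:D0}
  \hat D(\delta_t\xi)=t^m\hat D(\xi),\qquad \eta\hat D\in\mathcal{W}_\eps\quad\forall\ \eta\in C_c^\infty(\R^n\setminus\{0\}).
\end{equation*}
We also require, for some $c>0$, some $\omega<\pi/2$ and all $\xi\neq0$, that
\begin{equation*}\tag{D1}\label{eq:D1}
  \C^N=\mathsf{N}(\hat D(\xi))\oplus\mathsf{R}(\hat D(\xi)),\qquad
  \sigma(\hat D(\xi))\subseteq\{0\}\cup\{z\in S_\omega;\ |z|\geq c\rho(\xi)^m\}.
\end{equation*}
For first-order differential operators, these are the conditions of \cite{HMP,HM}.

The regularity in \eqref{eq:D0} holds for symbols that are smooth off the origin. It also holds for a function of a group $\xi'$ of the variables that is homogeneous of degree $\beta>0$ in the usual sense and smooth for $\xi'\neq0$. Indeed, the part where $|\xi'|\eqsim2^{-j}$ contributes $O(2^{-j(\beta-\eps)})$ to the norm.

By Lemma~\ref{lem:symbol} below, the multipliers
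\begin{equation*}
  \Phi(\tau):=\tau D(I+\tau D)^{-1},\qquad\tau\notin S_{\omega'},
\end{equation*}
are uniformly bounded on each $L^p$, for any $\omega'>\omega$. We realize $D$ in $L^p$ with domain $(I-\Phi(i))L^p$.

\subsection{The perturbed operator $AD$}
Let $A\in L^\infty(\R^n;\mathscr{L}(\C^N))$ and $\mu:=A-I$. Our hypothesis is that, uniformly in $t\in\R\setminus\{0\}$,
\begin{equation*}\tag{A}\label{eq:A}
  I+itAD\ \text{ is onto }L^2,\qquad\Norm{u}{2}+|t|\Norm{Du}{2}\lesssim\Norm{(I+itAD)u}{2}.
\end{equation*}
Equivalently, $AD$ is bisectorial in $L^2$ and $\Norm{Du}{2}\lesssim\Norm{ADu}{2}$. Since
\begin{equation}\label{eq:factor}
  I+\tau AD=(I+\mu\Phi(\tau))(I+\tau D),
\end{equation}
condition \eqref{eq:A} also says that the operators $H(\tau):=(I+\mu\Phi(\tau))^{-1}$ exist and are uniformly bounded on $L^2$ for imaginary $\tau$. We set
\begin{equation*}
  \cI(AD):=\{p\in(1,\infty);\ \text{the }H(it)\text{ are uniformly $L^p$-bounded}\}.
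\end{equation*}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:D0}, \eqref{eq:D1} and \eqref{eq:A}. Then $\cI(AD)$ is an open interval containing $2$. For every $p\in\cI(AD)$, the operator $AD$ is bisectorial and has a bounded $H^\infty$-calculus in $L^p$.
\end{theorem}

\begin{remark}
(i) Condition \eqref{eq:A} holds if $D$ is self-adjoint and $\Re\pair{ADu}{Du}\gtrsim\Norm{Du}{2}^2$. To see this, pair $(I+itAD)u$ with $tDu$ and take imaginary parts. Surjectivity follows by continuity along the segment from $I$ to $A$.

(ii) If $A^{-1}\in L^\infty$, then $itD(I+itAD)^{-1}=A^{-1}(I-(I+itAD)^{-1})$. Hence $\cI(AD)$ is exactly the set of $p$ for which the resolvents $(I+itAD)^{-1}$ are uniformly $L^p$-bounded, and the range in the theorem cannot be enlarged. This applies to the parabolic Dirac operators of \cite{AEN}.
\end{remark}

\subsection{Square roots}
Write the points of $\R^{d+1}$ as $(x,t)$, with dual variables $(\xi,\xi_0)$. Let $0<\alpha\leq1$, and let $\partial_t^\alpha$ have the symbol $(i\xi_0)^\alpha$. Let $\Gamma$ be a multiplier in $x$ whose matrix symbol is homogeneous of degree $\beta>0$, and smooth and injective for $\xi\neq0$. Let $B(x,t)$ be a bounded measurable matrix with $\Re B\geq cI$, $c>0$. We define
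\begin{equation*}
  \cH:=\partial_t^\alpha+\Gamma^*B\Gamma:\cE\to\cE^*,\qquad\cE:=\{u\in L^2;\ \Gamma u,\ \partial_t^{\alpha/2}u\in L^2\},
\end{equation*}
and use the same letter for the maximal restriction of this operator to $L^2$. Put $R_\lambda:=(I+\lambda^2\cH)^{-1}$.

\begin{corollary}\label{cor:Kato}
The operator $\cH$ is maximal accretive, and $\sqrt{\cH}$ has domain $\cE$. The set $\cI(\cH)$ of those $p$ for which the $\lambda^2\Gamma R_\lambda\Gamma^*$, $\lambda>0$, are uniformly $L^p$-bounded is an open interval containing $2$, and
\begin{equation*}
  \Norm{\sqrt{\cH}u}{p}\eqsim\Norm{\Gamma u}{p}+\Norm{\partial_t^{\alpha/2}u}{p}\qquad\forall\ u\in\cE,\quad\forall\ p\in\cI(\cH).
\end{equation*}
\end{corollary}

\begin{proof}
Take
\begin{equation*}
  D=\begin{pmatrix}0&\Gamma^*&\partial_t^{\alpha/2}\\ \Gamma&0&0\\ \partial_t^{\alpha/2}&0&0\end{pmatrix}=:\begin{pmatrix}0&V\\ U&0\end{pmatrix},\qquad
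  A=\begin{pmatrix}I&0&0\\0&B&0\\0&0&I\end{pmatrix}=:\begin{pmatrix}I&0\\0&\tilde B\end{pmatrix}.
\end{equation*}
Then \eqref{eq:D0} holds with $m=\max(\beta,1)$ and the dilation exponents $m/\beta$ in $x$ and $2m/\alpha$ in $t$. The matrix $\hat V\hat U=\hat\Gamma^*\hat\Gamma+(i\xi_0)^\alpha$ has its eigenvalues in the closed right half-plane, with modulus $\gtrsim\rho^{2m}$. Hence $\hat D^2$ and $\hat D$ have the same kernel, and \eqref{eq:D1} holds with $\omega=\pi/4$.

For \eqref{eq:A} we use the hidden coercivity of Kaplan \cite{Kaplan}, as in \cite{AEN}. If $\hat v=(1+i\delta\sgn\xi_0)\hat u$ with a small $\delta>0$, then
\begin{equation*}
  \Re\pair{(I+\lambda^2\cH)u}{v}\geq\Norm{u}{2}^2+\lambda^2(c-\delta\Norm{B}{\infty})\Norm{\Gamma u}{2}^2+\lambda^2\delta\Norm{\partial_t^{\alpha/2}u}{2}^2.
\end{equation*}
So $I+\lambda^2\cH:\cE\to\cE^*$ is invertible by the Lax--Milgram lemma, and the accretive operator $\cH$ is maximal. The equation $(I+i\lambda AD)(u,g)=(f,h)$ is equivalent to
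\begin{equation*}
  u=R_\lambda(f-i\lambda Vh),\qquad g=h-i\lambda\tilde BUu.
\end{equation*}
The coercivity bounds $u$, $\lambda Uu$, $g$ and $i\lambda Vg=f-u$ in $L^2$ by the data. This is \eqref{eq:A}.

Next, $\cI(AD)=\cI(\cH)$. Indeed, with $\Phi=\Phi(i\lambda)$ and $W=\Phi H(i\lambda)$, we have $H(i\lambda)=I-\mu W$ and $W=\Phi-\Phi\mu\Phi+\Phi\mu W\mu\Phi$. The product $\mu W\mu$ involves only the central entry of $W$, which is $\lambda^2\Gamma R_\lambda\Gamma^*$.

By Theorem~\ref{thm:main}, $\sgn(AD)$ is bounded on $L^2$ and $L^p$-bounded for $p\in\cI(\cH)$. The first diagonal block of $(AD)^2$ is $\cH$. Therefore $\sqrt{\cH}$ has domain $\cE$, and $\sgn(AD)$ interchanges $(\sqrt{\cH}u,0)$ and $(0,\tilde BUu)$. Finally, $|\tilde BUu|\eqsim|Uu|$ pointwise.
\end{proof}

The corollary covers parabolic systems of any order and equations of fractional order in space or time. It also covers the non-stationary Stokes operator $\partial_t-\mathbb{P}\diverg B(x,t)\nabla$ on solenoidal fields, where $\mathbb{P}$ is the Leray projection. For this, take $\Gamma=(\nabla\mathbb{P},\nabla(I-\mathbb{P}))$ and the coefficient matrix $B\oplus I$.

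In the classical case we can say more. Let $p_-$ and $p_+$ be the infimum and supremum of the $p$ for which the $R_\lambda$ are uniformly $L^p$-bounded, and let $q_+:=\sup\cI(\cH)$.

\begin{theorem}\label{thm:parabolic}
Let $\cH=\partial_t-\diverg B\nabla$, acting on scalar or vector-valued functions. Then $p_-<2<q_+$, and \eqref{eq:Kp} holds on $\cE$ for all $p\in(p_-,q_+)$. For $2<p<\infty$, the following are equivalent:
\begin{enumerate}
\item[(a)] $p<q_+$;
\item[(b)] \eqref{eq:Kp} holds for all $u\in\cE$;
\item[(c)] $\Norm{\nabla u}{p}\lesssim\Norm{\sqrt{\cH}u}{p}$ for all $u\in\cE$;
\item[(d)] the Meyers estimate holds, that is, $\nabla\cH^{-1}\diverg$ is $L^p$-bounded.
\end{enumerate}
\end{theorem}

The estimate $\gtrsim$ for $p<2$ is due to \cite{BEK}, and we include a short proof for completeness. That (d) holds for $p$ near $2$ is also known; see \cite{ABES1} for an approach through \v{S}ne\u{\i}berg's theorem. For a real equation, the maximum principle gives $p_-=1$, so that \eqref{eq:Kp} holds precisely for $1<p<q_+$. For complex coefficients or systems, we make no claim about $p\leq p_-$.

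\section{Beginning of the proof}\label{sec:begin}

\subsection{Kernels and square functions}
For a matrix-valued kernel $\kappa$ and $0<\eps\leq1$, put $\kappa_k:=2^{-k\nu}\kappa\circ\delta_{2^{-k}}$ and
\begin{equation*}
  [\kappa]_\eps:=\int|\kappa|(1+\rho)^\eps+\sup_{h\neq0}\rho(h)^{-\eps}\Norm{\kappa(\cdot-h)-\kappa}{1}.
\end{equation*}
We call $\kappa$ \emph{regular} if this is finite for some $\eps$, and \emph{cancellative} if also $\int\kappa=0$. By H\"older's inequality,
\begin{equation}\label{eq:interp}
  [\kappa]_{\vartheta\eps}\lesssim\Norm{\kappa}{1}^{1-\vartheta}[\kappa]_\eps^\vartheta,\qquad0<\vartheta<1.
\end{equation}
A cancellative $\psi$ satisfies $|\hat\psi|\lesssim[\psi]_\eps\min(\rho,1/\rho)^\eps$ and
\begin{equation*}
  \sum_k\int_{\rho(x)>2\rho(h)}|\psi_k(x-h)-\psi_k(x)|\ud x\lesssim[\psi]_\eps.
\end{equation*}
Hence vector-valued Calder\'on--Zygmund theory \cite[Ch.~I]{Stein} gives, with constants $C_{p,\eps}[\psi]_\eps$ and for any $J\subseteq\Z$,
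\begin{equation}\label{eq:LP}
  \BNorm{\sum_{k\in J}\psi_k*f}{p}+\Norm{(\psi_k*f)_k}{L^p(\ell^2)}\lesssim\Norm{f}{p},\qquad
  \Norm{(\psi_k*f_k)_k}{L^p(\ell^2)}\lesssim\Norm{(f_k)_k}{L^p(\ell^2)}.
\end{equation}
The series converges in $L^p$.

Let $\dy_k$ be the standard grid of boxes with sides $2^{\lfloor ka_j\rfloor}$. We call these boxes cubes. The grids are nested, and a cube of $\dy_k$ has diameter at most $2^k$ and measure $\eqsim2^{k\nu}$. We write $F_Q$ for the average of $F$ on $Q$, $E_k$ for the conditional expectation on $\dy_k$, and $\cM$ for the maximal operator over balls.

Fix a scalar $\theta\in C_c^\infty(\{\rho<1\})$ with integral $1$, and let $P_kf:=\theta_k*f$. Let $Z_k$ be the multiplier with symbol $\zeta\circ\delta_{2^k}$, where $\zeta\in C_c^\infty(\R^n\setminus\{0\})$ is real and $\sum_kZ_k^3=I$. For a cancellative $\varphi$ there is $\eps_p>0$ such that
\begin{equation}\label{eq:shift}
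  \Norm{(\varphi_k*Z_{k+s}f_k)_k}{L^p(\ell^2)}\lesssim2^{-\eps_p|s|}\Norm{(f_k)_k}{L^p(\ell^2)},\qquad s\in\Z.
\end{equation}
For $p=2$ this is Plancherel's theorem, and the general case follows by interpolation with \eqref{eq:LP}. We also recall the classical estimate (cf.~\cite{JSW})
\begin{equation}\label{eq:JSW}
  \Norm{(P_kf-E_kf)_k}{L^p(\ell^2)}\lesssim\Norm{f}{p}.
\end{equation}
It follows in the same way from $\Norm{(P_k-E_k)Z_j}{2\to2}\lesssim2^{-|j-k|/2}$ and the Fefferman--Stein maximal inequality.

\begin{lemma}\label{lem:symbol}
Let $\omega'>\omega$, and let $\tau,\tau'\notin S_{\omega'}$ have their moduli in a fixed compact subset of $(0,\infty)$. Then $\Phi(\tau)-\Phi(\tau')$ is convolution with a cancellative kernel, with uniform bounds. If $\psi$ is this kernel for $\tau'=2^{-m}\tau$, then $\Phi(2^{km}\tau)f=\sum_{j\leq k}\psi_j*f$.
\end{lemma}

\begin{proof}
We may assume $\eps<\min(m,1)$. Let $\mathcal{B}$ be the Banach algebra of restrictions to $\operatorname{supp}\zeta$ of matrix functions in $\mathcal{W}_\eps$. By Wiener's lemma, which holds for weights of polynomial growth, a pointwise invertible element of $\mathcal{B}$ is invertible in $\mathcal{B}$. Choose a contour around the non-zero eigenvalues of all $\hat D(\xi)$, $\xi\in\operatorname{supp}\zeta$, in the interior of $S_{\omega'}$. Then $(z-\hat D)^{-1}$ is bounded in $\mathcal{B}$ along the contour. By \eqref{eq:D1}, the symbol of $\Phi(\tau)$ on $\operatorname{supp}\zeta$ is
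\begin{equation*}
  \phi_\tau=\frac{1}{2\pi i}\oint\frac{\tau z}{1+\tau z}(z-\hat D)^{-1}\ud z.
\end{equation*}
Thus $\Norm{\phi_{t\tau}-\phi_{t\tau'}}{\mathcal{B}}\lesssim\min(t,1/t)$ for $t>0$.

Let $\kappa^j$ be the kernel with Fourier transform $\zeta^3(\phi_{2^{-jm}\tau}-\phi_{2^{-jm}\tau'})$. It is cancellative, and $[\kappa^j]_\eps\lesssim2^{-m|j|}$. By homogeneity, $\Phi(\tau)-\Phi(\tau')$ has the kernel $\sum_j(\kappa^j)_j$, and $[(\kappa^j)_j]_\eps\lesssim2^{(\eps-m)|j|}$ is summable. The last assertion is a telescoping sum.
\end{proof}

\subsection{Stability of the resolvent bounds}
We use the following form of \v{S}ne\u{\i}berg's theorem.

\begin{lemma}[\cite{Sneiberg}; \cite{KM}, Thm.~2.7; \cite{ABES2}, Thm.~A.1]
Let $T$ be bounded on $L^{q_0}$ and $L^{q_1}$, and invertible on $L^p$ for some $p\in(q_0,q_1)$. Then $T$ is invertible on $L^q$ for all $q$ in a neighbourhood of $p$, and the inverses agree on $L^p\cap L^q$. The neighbourhood and the bounds for the inverses depend only on the exponents and on bounds for the three given norms.
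\end{lemma}

The set $\cI(AD)$ is an interval by the Riesz--Thorin theorem. The operators $I+\mu\Phi(it)$ are uniformly bounded on every $L^q$, and uniformly invertible on $L^p$ when $p\in\cI(AD)$. So the lemma shows that $\cI(AD)$ is open.

Now fix $p\in\cI(AD)$, and choose $p_0,p_1\in\cI(AD)$ with $2,p\in(p_0,p_1)$. We have
\begin{equation*}
  \Phi(\tau)-\Phi(\tau')=(1-\tau'/\tau)\Phi(\tau)(I-\Phi(\tau')).
\end{equation*}
A Neumann series therefore gives $\omega_1\in(\omega,\pi/2)$ such that the $H(\tau)$, $\tau\notin S_{\omega_1}$, are uniformly bounded on $L^q$ for all $q\in[p_0,p_1]$. By \eqref{eq:factor}, $AD$ is bisectorial in $L^p$.

\subsection{Reduction to a square function estimate}
The next statement no longer involves $D$.

\begin{proposition}\label{prop:square}
Let $\psi$ be cancellative, $\Phi_kf:=\sum_{j\leq k}\psi_j*f$, and $\mu\in L^\infty$. Let $2,p\in(p_0,p_1)$. Suppose that the $H_k:=(I+\mu\Phi_k)^{-1}$, $k\in\Z$, exist on $L^2$ and are uniformly $L^q$-bounded for $q\in[p_0,p_1]$. Then
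\begin{equation*}
  \Norm{(Z_{k+s}H_kf)_k}{L^p(\ell^2)}\lesssim(1+|s|)^2\Norm{f}{p},\qquad s\in\Z.
\end{equation*}
The constant depends on $\psi$ and $\mu$ only through $\eps$ and bounds for $[\psi]_\eps$, $\Norm{\mu}{\infty}$ and the $H_k$.
\end{proposition}

Let us deduce Theorem~\ref{thm:main}. By \eqref{eq:factor}, the resolvent is $R(\tau):=(I+\tau AD)^{-1}=I-A\Phi(\tau)H(\tau)$. Hence
\begin{equation*}
  R(\tau')-R(\tau)=A\,(I+\Phi(\tau')\mu)^{-1}\,[\Phi(\tau)-\Phi(\tau')]\,H(\tau).
\end{equation*}
Let $\tau,\tau'\notin S_{\omega_1}$ have moduli $\eqsim1$, and use this identity at $2^{km}\tau$ and $2^{km}\tau'$. By Lemma~\ref{lem:symbol}, the bracket is convolution with $\varphi_k$ for a cancellative $\varphi$, and Proposition~\ref{prop:square} applies to $H_k=H(2^{km}\tau)$. Since $(I+\Phi\mu)^{-1}=I-\Phi H\mu$, it also applies, with the dual exponents, to $H_k^\sharp:=(I+\mu^*\Phi(2^{km}\tau')^*)^{-1}$. Inserting $\sum_sZ_{k+s}^3=I$ and using \eqref{eq:shift}, we get
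\begin{equation*}
\begin{split}
  \sum_k|\pair{[R(2^{km}\tau')-R(2^{km}\tau)]u}{v}|
  &\leq\sum_s\sum_k|\pair{\varphi_k*Z_{k+s}Z_{k+s}H_ku}{Z_{k+s}H_k^\sharp A^*v}|\\
  &\lesssim\sum_s2^{-\eps_p|s|}(1+|s|)^4\Norm{u}{p}\Norm{v}{p'}.
\end{split}
\end{equation*}
We replace $\tau,\tau'$ by $t\tau,t\tau'$, integrate over $t\in[1,2^m]$, and chain the resulting estimates. For all $\tau\notin S_{\omega_1}$, this gives a weak quadratic estimate in the spirit of \cite{CDMY}:
\begin{equation}\label{eq:weakQ}
  \int_0^\infty|\pair{[R(t\tau)-R(it)]u}{v}|\frac{\ud t}{t}\lesssim(1+|\log|\tau||)\Norm{u}{p}\Norm{v}{p'}.
\end{equation}

Let $\eta(z):=2z^2(1+z^2)^{-2}$, so that $\int_0^\infty\eta(t\lambda)\ud t/t=1$. Insert this in \eqref{eq:cauchy}, with $\omega'>\omega_1$, and change variables. Then
\begin{equation*}
  f(AD)=\frac{1}{2\pi i}\int_0^\infty\int_{\partial S_{\omega'}}f(\lambda/t)\eta(\lambda)[R(-t/\lambda)-R(it)]\frac{\ud\lambda}{\lambda}\frac{\ud t}{t},
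\end{equation*}
where the term $R(it)$ contributes nothing by Cauchy's theorem. Now \eqref{eq:weakQ} yields $\Norm{f(AD)}{p\to p}\lesssim\Norm{f}{\infty}$. It remains to prove Proposition~\ref{prop:square}.

\section{Analysis of truncated kernels}

In all square functions we restrict $k$ to a finite set. No estimate will depend on this set.

\subsection{Removing the tails}
We shall prove the following special case.

\begin{lemma}\label{lem:finite}
In Proposition~\ref{prop:square}, suppose also that $\psi$ is supported in $\{\rho\leq2^M\}$ for an integer $M\geq\max(1,|s|)$. Then $\Norm{(Z_{k+s}H_kf)_k}{L^p(\ell^2)}\lesssim M^2\Norm{f}{p}$, with the same dependence of the constant.
\end{lemma}

This implies the proposition. Fix $\chi\in C_c^\infty(\{\rho<1\})$ equal to $1$ near the origin, let $\chi^M:=\chi\circ\delta_{2^{-M}}$, and put
\begin{equation*}
  \psi^M:=\chi^M\psi-\theta\int\chi^M\psi,\qquad\psi^{M,z}:=\psi^M+z(\psi^{M+1}-\psi^M),\quad z\in\C.
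\end{equation*}
We have $\Norm{\psi-\psi^M}{1}\lesssim2^{-\eps M}$ and $[\psi-\psi^M]_\eps\lesssim1$. By \eqref{eq:interp},
\begin{equation*}
  [\psi-\psi^{M,z}]_{\eps/2}\lesssim(1+|z|)2^{-\eps M/2}.
\end{equation*}
Choose $c>0$ small and then $M_0$ large. By \eqref{eq:LP} and a Neumann series, the kernels $\psi^{M,z}$ with $M\geq M_0$ and $|z|<c2^{\eps M/2}$ satisfy the hypotheses of the proposition uniformly. They are supported in $\{\rho\leq2^{M+1}\}$.

Write $\Xi(\psi):=(Z_{k+s}H_kf)_k\in L^p(\ell^2)$, and let $M\geq M_1:=\max(M_0,|s|)$. The function $z\mapsto\Xi(\psi^{M,z})$ is holomorphic on the above disc, and is $O(M^2\Norm{f}{p})$ there by Lemma~\ref{lem:finite}. Schwarz's lemma gives
\begin{equation*}
  \Norm{\Xi(\psi^{M+1})-\Xi(\psi^M)}{L^p(\ell^2)}\lesssim M^22^{-\eps M/2}\Norm{f}{p}.
\end{equation*}
Moreover $\Xi(\psi^M)\to\Xi(\psi)$, and $\Xi(\psi^{M_1})=O(M_1^2\Norm{f}{p})$. Summing over $M\geq M_1$ proves Proposition~\ref{prop:square}.

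From here to the end of Section~\ref{sec:conclusion}, we are in the situation of Lemma~\ref{lem:finite}.

\subsection{The splitting at infinite scale}
As $k\to\infty$, the operators $\Phi_k$ and $\Phi_k^*$ converge strongly to limits $\Phi_\infty$ and $\Phi_\infty^*$. So $I+\mu\Phi_\infty$ and its adjoint are bounded below, and $H_\infty:=(I+\mu\Phi_\infty)^{-1}$ exists on $L^p$. (For the untruncated kernel of Lemma~\ref{lem:symbol}, $\Phi_\infty$ is the projection onto $\overline{\mathsf{R}(D)}$, and the existence of $H_\infty$ is the splitting $L^p=\mathsf{N}(D)\oplus A\overline{\mathsf{R}(D)}$ used in \cite{HM}.)

Put $L_k:=\Phi_\infty-\Phi_k$. Then
\begin{equation}\label{eq:lowpass}
  L_kg=P_k\Phi_\infty g+\varkappa_k*g,\qquad\varkappa:=\sum_{j>0}(\psi_j-\theta*\psi_j)-\sum_{j\leq0}\theta*\psi_j.
\end{equation}
The $j$th term of $\varkappa$ has $L^1$ norm $O(2^{-\eps|j|})$ and $[\,\cdot\,]_\eps$ norm $O(2^{\eps|j|})$. By \eqref{eq:interp}, $\varkappa$ is cancellative with $[\varkappa]_{\eps/4}\lesssim1$. Define
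\begin{equation*}
  G_k:=(I+\Phi_k\mu)^{-1}=I-\Phi_kH_k\mu,\qquad\Theta_k:=Z_{k+s}\mu G_k.
\end{equation*}
Since $H_k=H_\infty+\mu G_kL_kH_\infty$, we find, with $F=H_\infty f$, that
\begin{equation*}
  Z_{k+s}H_kf=Z_{k+s}F+\Theta_kP_k\Phi_\infty F+\Theta_k(\varkappa_k*F).
\end{equation*}
The first term is covered by \eqref{eq:LP}. So Lemma~\ref{lem:finite} follows once we show, for every regular $\kappa$, that
\begin{equation}\label{eq:goal}
  \Norm{(\Theta_k(\kappa_k*F))_k}{L^p(\ell^2)}\lesssim M^2\Norm{F}{p},\qquad F\in L^2\cap L^p.
\end{equation}

\subsection{The principal part}
For $q\in[p_0,p_1]$, Borel sets $X,Y$ and every $K>0$, we claim that
\begin{equation}\label{eq:od}
  \Norm{1_X\Theta_k1_Y}{q\to q}\lesssim\big(1+2^{-k-M}\rho(X,Y)\big)^{-K}.
\end{equation}
We use the Combes--Thomas argument. Let $\phi(x)$ be the integer part of $2^{-k-M}\min(\rho(x,Y),\rho(X,Y))$. The operator $T=\Phi_k\mu$ moves supports by at most $2^{k+M}$. Hence $T=T_{-1}+T_0+T_1$, where $T_j:=\sum_i1_{\{\phi=i+j\}}T1_{\{\phi=i\}}$ has norm at most $\|T\|$. Then $e^{c\phi}Te^{-c\phi}=\sum_je^{cj}T_j=T+O(c)$. For small $c$, the operator $e^{c\phi}G_ke^{-c\phi}$ is therefore uniformly bounded on $L^q$. This gives exponential decay for $G_k$, and \eqref{eq:od} follows because $Z_{k+s}$ has a Schwartz kernel at scale $2^{k+s}\leq2^{k+M}$.

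By \eqref{eq:od}, $\Theta_k$ acts on constant vectors. This defines a matrix function $\gamma_k$ by $\gamma_kz:=\Theta_kz$, $z\in\C^N$, and
\begin{equation}\label{eq:gamma}
  \int_Q|\gamma_k|^q\lesssim|Q|,\qquad Q\in\dy_{k+M}.
\end{equation}
With $l=k+M$ and $\nabla_l:=(2^{la_j}\partial_j)_j$, put
\begin{equation*}
  \osc_kF:=|P_kF-P_lF|+|\nabla_lP_lF|+|P_lF-E_lF|.
\end{equation*}
Writing $P_k-P_l$ as a sum of $M$ consecutive differences, we see from \eqref{eq:LP} and \eqref{eq:JSW} that
\begin{equation}\label{eq:osc}
  \Norm{(\osc_kF)_k}{L^q(\ell^2)}\lesssim M\Norm{F}{q}.
\end{equation}

\begin{lemma}\label{lem:principal}
For $q\in[p_0,p_1]$, $u,F\in L^q$ and any weight $w\geq0$,
\begin{equation*}
  \int|\Theta_ku-\gamma_kE_{k+M}F|^q\,E_{k+M}w\lesssim\int\big(|u-P_kF|+\osc_kF\big)^q\cM w.
\end{equation*}
\end{lemma}

\begin{proof}
Let $h:=|u-P_kF|+\osc_kF$ and $l=k+M$. For $Q\in\dy_l$ and $i\geq1$, let $B_i(Q)$ be the concentric ball of radius $2^{l+i}$, which is a box. We split
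\begin{equation*}
  u-F_Q=(u-P_lF)+(P_lF-(P_lF)_Q)+(P_lF-E_lF)_Q
\end{equation*}
and apply Poincar\'e's inequality on $B_i(Q)$ to the middle term. This gives $\Norm{u-F_Q}{L^q(B_i(Q))}\lesssim2^{Ci}\Norm{h}{L^q(B_i(Q))}$ with a fixed $C$. By \eqref{eq:od} with a large $K$,
\begin{equation*}
  \int_Q|\Theta_k(u-F_Q)|^q\lesssim\sum_{i\geq1}2^{-i(\nu+1)}\int_{B_i(Q)}h^q.
\end{equation*}
Multiply by $w_Q$, sum over $Q$, and use $\sum_Qw_Q1_{B_i(Q)}\lesssim2^{i\nu}\cM w$.
\end{proof}

\subsection{The Carleson estimate}
The stopping time argument below comes from \cite{AHLMT,AKM}. We run it in $L^q$ and keep track of $M$.

\begin{lemma}\label{lem:Carleson}
For $q\in[2,p_1]$ and $Q_0\in\dy_{l_0}$, we have
\begin{equation*}
  \sum_{k\leq l_0-M}\int_{Q_0}|\gamma_k|^q\lesssim M^q|Q_0|.
\end{equation*}
\end{lemma}

\begin{proof}
\emph{The test functions.} Let $\ee\in\C^N$ be a unit vector and $k_0:=l_0-M-J$, with a constant $J$ to be chosen. Put
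\begin{equation*}
  b:=G_{k_0}(1_{Q_0}\ee),\qquad g:=\mu b,\qquad\text{so that}\qquad b=1_{Q_0}\ee-\Phi_{k_0}g.
\end{equation*}
Then $\Norm{b}{q}^q\lesssim|Q_0|$ and $\Norm{b}{2}^2\leq C_0|Q_0|$, with $C_0\geq1$ independent of $J$. The kernels $\psi_j$, $j\leq k_0$, have mean zero and support in $\{\rho\leq2^{l_0-J}\}$. So $\Phi_{k_0}^*(1_{Q_0}\ee)$ is supported in a layer around $\partial Q_0$ of measure $O(2^{-J}|Q_0|)$. Its $L^4$ norm is $O(|Q_0|^{1/4})$, whence $|\pair{\Phi_{k_0}g}{1_{Q_0}\ee}|\lesssim2^{-J/4}|Q_0|$. We fix $J$, independently of $M$, so that $\Re\pair{b_{Q_0}}{\ee}\geq\frac12$.

For $k\leq k_0$, let $u_k:=(I+\Phi_k\mu)b$, so that $\Theta_ku_k=Z_{k+s}g$. With $f_0:=1_{Q_0}\ee+L_{k_0}g$, we have $b=f_0-\Phi_\infty g$ and $u_k=f_0-L_kg$. By \eqref{eq:lowpass},
\begin{equation*}
  u_k-P_kb=(I-P_k)f_0-\varkappa_k*g.
\end{equation*}
Here $\Norm{(I-P_k)1_{Q_0}}{q}^q\lesssim2^{k-l_0}|Q_0|$ and $\Norm{(I-P_k)L_{k_0}g}{q}\lesssim2^{\eps(k-k_0)}\Norm{g}{q}$. Since $\ell^2\subseteq\ell^q$, we obtain from \eqref{eq:LP}, \eqref{eq:osc} and Lemma~\ref{lem:principal} with $w=1$ that
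\begin{equation}\label{eq:testing}
  \sum_{k\leq k_0}\Norm{\gamma_kE_{k+M}b}{q}^q\lesssim M^q|Q_0|.
\end{equation}

\emph{The stopping cubes.} Let $\mathcal{C}_\ee:=\{z\in\C^N;\ \Re\pair{z}{\ee}\geq\frac14,\ |z|\leq6C_0\}$. The stopping cubes are the maximal $Q\subseteq Q_0$ with $b_Q\notin\mathcal{C}_\ee$. Those with $|b_Q|>6C_0$ have total measure at most $|Q_0|/(36C_0)$. If $X$ is the union of the others, then
\begin{equation*}
  \tfrac12|Q_0|\leq\Re\int_{Q_0}\pair{b}{\ee}\leq\tfrac14|Q_0|+\big(C_0|Q_0|\,|Q_0\setminus X|\big)^{1/2},
\end{equation*}
so $|Q_0\setminus X|\geq|Q_0|/(16C_0)$. Hence the stopping cubes cover at most $(1-c_0)|Q_0|$, where $c_0:=1/(32C_0)$.

\emph{The iteration.} Let $X_{k,\ee}$ be the set of $x$ such that $|\gamma_k(x)z|\geq\frac18|\gamma_k(x)|$ for all $z\in\mathcal{C}_\ee$, where matrices carry the operator norm. Every matrix $\gamma$ has a unit vector $\mathbf{v}$ with $|\gamma z|\geq|\gamma||\pair{z}{\mathbf{v}}|$ for all $z$. Therefore the sets $X_{k,\ee}$ cover $\R^n$ when $\ee$ runs over a finite $(48C_0)^{-1}$-net of the unit sphere. So it suffices to bound, for each $\ee$,
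\begin{equation*}
  \mathsf{c}:=\sup_{Q_0}\frac{1}{|Q_0|}\sum_{Q\subseteq Q_0}\mathsf{a}_Q,\qquad\text{where}\quad\mathsf{a}_Q:=\int_{Q\cap X_{k,\ee}}|\gamma_k|^q\quad\text{for }Q\in\dy_{k+M}.
\end{equation*}
This is finite by \eqref{eq:gamma}, as only finitely many $k$ occur. The top $J$ generations in $Q_0$ contribute $O(|Q_0|)$. A cube $Q$ that lies in no stopping cube has $b_Q\in\mathcal{C}_\ee$, and so $\mathsf{a}_Q\leq8^q\int_Q|\gamma_kE_{k+M}b|^q$. The cubes inside the stopping cubes contribute at most $\mathsf{c}(1-c_0)|Q_0|$. By \eqref{eq:testing}, $\mathsf{c}\leq CM^q+(1-c_0)\mathsf{c}$, which proves the lemma.
\end{proof}

\section{Conclusion of the proof}\label{sec:conclusion}

We now prove \eqref{eq:goal}. Write $v_k:=\Theta_k(\kappa_k*F)$.

\subsection{The exponents $p\geq2$}
Let $\tilde F:=(\int\kappa)F$ and $h_k:=|\kappa_k*F-P_k\tilde F|+\osc_k\tilde F$. The kernel $\kappa-\theta\int\kappa$ is cancellative, so $\Norm{(h_k)_k}{L^p(\ell^2)}\lesssim M\Norm{F}{p}$. For $q\in\{2,p\}$, Lemmas~\ref{lem:principal} and~\ref{lem:Carleson} and the dyadic Carleson embedding theorem give
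\begin{equation*}
  \sum_k\int|v_k|^qE_{k+M}w\lesssim\int\Big[\Big(\sum_kh_k^2\Big)^{q/2}+M^q(\cM F)^q\Big]\cM w.
\end{equation*}
We take first $q=p$ and $w=1$, and then $q=2$ and an arbitrary $w\in L^{(p/2)'}$. This yields
\begin{equation}\label{eq:two}
  \sum_k\Norm{v_k}{p}^p\lesssim M^p\Norm{F}{p}^p,\qquad\BNorm{\sum_kE_{k+M}|v_k|^2}{p/2}\lesssim M^2\Norm{F}{p}^2.
\end{equation}
For $p=2$ this is \eqref{eq:goal}, with $M$ in place of $M^2$.

Let $r:=p/2>1$, $\phi_k:=E_{k+s}|v_k|^2$ and $\Sigma:=\sum_k\phi_k$. Because of its Fourier support, $v_k$ is reproduced by a Schwartz kernel at scale $2^{k+s}$. Hence $|v_k|\lesssim\cM(\phi_k^{1/2})$, and $\Norm{(v_k)_k}{L^p(\ell^2)}^2\lesssim\Norm{\Sigma}{r}$ by the Fefferman--Stein inequality.

We estimate $\Sigma$ as in the Burkholder--Rosenthal inequality \cite{Burkholder}. With $\Sigma_k:=\sum_{j\geq k}\phi_j$,
\begin{equation*}
  \Sigma^r\leq r\sum_k\phi_k\Sigma_k^{r-1}\lesssim\sum_k\phi_k\Sigma_{k+2M}^{r-1}+\sum_k\phi_k\Big(\sum_{k\leq j<k+2M}\phi_j\Big)^{r-1}.
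\end{equation*}
As $|s|\leq M$, the function $\Sigma_{k+2M}$ is constant on the cubes of $\dy_{k+M}$, and $E_{k+M}\phi_k=E_{k+M}|v_k|^2$. Integration and H\"older's inequality give
\begin{equation*}
  \Norm{\Sigma}{r}^r\lesssim\Norm{\Sigma}{r}^{r-1}\BNorm{\sum_kE_{k+M}|v_k|^2}{r}+M^{r-1}\sum_k\Norm{v_k}{p}^p.
\end{equation*}
By \eqref{eq:two}, $\Norm{\Sigma}{r}\lesssim M^3\Norm{F}{p}^2$, and \eqref{eq:goal} follows.

\subsection{The exponents $p<2$}
By Marcinkiewicz interpolation, it suffices to prove a weak-type estimate at $q:=p_0$ with constant $O(M)$. We make the dyadic Calder\'on--Zygmund decomposition of $|F|^q$ at height $1$. It gives $F=g+\sum_lb_l$, where $b_l$ is the sum of the functions $1_Q(F-F_Q)$ over the bad cubes $Q\in\dy_l$, and
\begin{equation*}
  \Norm{g}{2}^2+\sum_l\Norm{b_l}{q}^q+\sum_{Q\text{ bad}}|Q|\lesssim\Norm{F}{q}^q.
\end{equation*}
The case $p=2$ takes care of $g$. Let $X$ be the set of points whose distance from every bad $Q\in\dy_l$, for every $l$, exceeds $2^l$. Its complement has measure $O(\Norm{F}{q}^q)$.

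We have $\Norm{1_X\Theta_k(\kappa_k*b_{k+i})}{q}\lesssim c_i\Norm{b_{k+i}}{q}$, where
\begin{equation*}
  c_i=2^{\eps i}\quad(i\leq0),\qquad c_i=1\quad(0<i\leq M),\qquad c_i=2^{-\eps(i-M)}\quad(i>M),
\end{equation*}
and $\eps$ is the exponent of regularity of $\kappa$. The first case uses $E_{k+i}b_{k+i}=0$ and the $L^1$ modulus of continuity of $\kappa$. The third uses the decay of $\kappa$ and \eqref{eq:od}. Since $\ell^q\subseteq\ell^2$,
\begin{equation*}
  \BNorm{\Big(1_X\sum_l\Theta_k(\kappa_k*b_l)\Big)_k}{L^q(\ell^2)}
  \lesssim\sum_ic_i\Big(\sum_k\Norm{b_{k+i}}{q}^q\Big)^{1/q}\lesssim M\Norm{F}{q}.
\end{equation*}
Thus $|\{(\sum_k|v_k|^2)^{1/2}>M\}|\lesssim\Norm{F}{q}^q$, which is the required estimate by homogeneity. This proves \eqref{eq:goal}, and with it Theorem~\ref{thm:main}.

\section{The exact range for the parabolic square root}\label{sec:parabolic}

We turn to Theorem~\ref{thm:parabolic}. Now $\rho(x,t)=\max(|x|_\infty,|t|^{1/2})$ and $\nu=d+2$. We write $\mu:=B-I$, $\Lambda:=(\partial_t-\Delta)^{1/2}$ and $R^0_\lambda:=(I+\lambda^2\Lambda^2)^{-1}$. By \eqref{eq:LP}, a symbol that is homogeneous of degree zero and locally in $\mathcal{W}_\eps$ is an $L^p$ multiplier. Hence
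\begin{equation*}
  \Norm{\Lambda u}{p}\eqsim\Norm{\nabla u}{p}+\Norm{\partial_t^{1/2}u}{p}.
\end{equation*}
By Corollary~\ref{cor:Kato}, $\cK:=\sqrt{\cH}\Lambda^{-1}$ extends to an isomorphism of $L^2$. Everything we prove also applies to $\cH^*$, by reversing time.

The corollary gives $q_+>2$ and \eqref{eq:Kp} for $2\leq p<q_+$. For $p\in\cI(\cH)$, its proof shows that $R_\lambda$ and $\lambda\nabla R_\lambda$ are uniformly $L^p$-bounded, so $p_-<2$. We first extrapolate downwards, and then identify the upper endpoint by duality. For the elliptic model of this scheme, see \cite{Auscher,AC}.

\subsection{Off-diagonal estimates}
We say that a family $T_\lambda$ is in $\mathcal{O}(q,r)$, $q\leq r$, if
\begin{equation*}
  \Norm{1_XT_\lambda1_Y}{q\to r}\lesssim\lambda^{\nu/r-\nu/q}e^{-c\rho(X,Y)/\lambda}.
\end{equation*}
If this holds without the exponential factor, we call the family \emph{$(q,r)$-bounded}. We use the following standard rules \cite{Auscher}. Such estimates compose. One has $\mathcal{O}(q,r)\subseteq\mathcal{O}(q,q)\cap\mathcal{O}(r,r)$. A $(q,r)$-bounded family in $\mathcal{O}(2,2)$ is in $\mathcal{O}$ at all pairs strictly between $(q,r)$ and $(2,2)$.

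\begin{lemma}\label{lem:parOD}
If $q_+<\infty$, then $p_+>q_+$. If $q\in(p_-,2)$, then $R_\lambda\in\mathcal{O}(q,q)$, and $R_\lambda^K,\lambda\nabla R_\lambda^K\in\mathcal{O}(q,2)$ for all large integers $K$.
\end{lemma}

\begin{proof}
Let $\phi$ be bounded and real, with $\lambda|\nabla\phi|+\lambda^2|\partial_t\phi|$ small. Conjugation by $e^\phi$ changes $I+\lambda^2\cH:\cE\to\cE^*$ by small terms of lower order. We take for $\phi$ a small multiple of the truncated Euclidean distance to $Y$ in the variables $(x/\lambda,t/\lambda^2)$. This shows that $R_\lambda,\lambda\nabla R_\lambda\in\mathcal{O}(2,2)$.

The kernels of $R_1^0$ and $R_1^0\diverg$ lie in $L^a$ for $1\leq a<\nu/(\nu-1)$, and
\begin{equation}\label{eq:resId}
  R_\lambda=R_\lambda^0+\lambda^2R_\lambda^0\diverg\mu\nabla R_\lambda.
\end{equation}
By Young's inequality, $R_\lambda$ is $(r,\tilde r)$-bounded when $r\in\cI(\cH)$ and $0\leq1/r-1/\tilde r<1/\nu$. Taking $r$ close to $q_+$ and using the rules above, we get $p_+>q_+$.

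Let $p_-<q_0<q<2$. Then $R_\lambda$ is $(q_0,q_0)$-bounded, so it is in $\mathcal{O}(q,q)$. It is also $(q_1,2)$-bounded for some $q_1\in(q_0,2)$. By interpolation, it is $(a,b)$-bounded whenever $a\in(q_0,q_1]$ and $1/q_0-1/b=C(1/q_0-1/a)$, with a fixed $C>1$. It is also $(a,2)$-bounded for $a\in[q_1,2]$. Finitely many steps thus lead from any $a\in(q_0,q)$ to $2$. So $R_\lambda^K$ and $\lambda\nabla R_\lambda^K$ are $(a,2)$-bounded for large $K$, and hence in $\mathcal{O}(q,2)$.
\end{proof}

\subsection{Decomposition of the potential}
We claim that $\cK$ and $\cK^{-1}$ are of weak type $(q,q)$ for every $q\in(p_-,2)$. By interpolation, both are then $L^p$-bounded for $p\in(p_-,2]$, which gives \eqref{eq:Kp} for these $p$.

Let $f\in L^q\cap L^2$, and consider the maximal cubes $Q$ with $\int_Q|f|^q>|Q|$. Their total measure is at most $\Norm{f}{q}^q$. The part of $f$ outside them is bounded by $1$ and is handled by the $L^2$ estimate. Put $f^Q:=1_Qf$. By continuity in $L^2$, we may assume that there are finitely many cubes. For $Q\in\dy_l$ we write $\ell:=2^l$. We discard the sets $Q^*:=\{\rho(\cdot,Q)\leq3\ell\}$, whose total measure is $O(\Norm{f}{q}^q)$.

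Suppose that $T$ satisfies the $\mathcal{O}(q,q)$ estimate at scale $\lambda$, that $h$ is supported within distance $\ell$ of $Q$, and that $\Norm{h}{q}^q\lesssim|Q|$. H\"older's inequality on annuli gives
\begin{equation}\label{eq:L1}
  \Norm{Th}{1}\lesssim(1+\lambda/\ell)^\nu|Q|,\qquad
  \Norm{1_{\{\rho(\cdot,Q)>2\ell\}}Th}{1}\lesssim(\lambda/\ell)^2|Q|\quad\text{if }\lambda\leq\ell.
\end{equation}

To treat $\cK$, we follow \cite{Auscher,HM} in localizing the potential $\Lambda^{-1}f$ rather than $f$. If $\mathsf{h}_t$ is the heat kernel, then $\Lambda^{-1}$ has the kernel $\mathsf{k}(x,t)=1_{t>0}(\pi t)^{-1/2}\mathsf{h}_t(x)$. It is smooth off the origin and homogeneous of degree $1-\nu$. With $\chi^l=\chi\circ\delta_{2^{-l}}$ as before, put
\begin{equation*}
  b^Q:=(\chi^l\mathsf{k})*f^Q,\qquad\varphi:=\Lambda((1-\chi)\mathsf{k}),\qquad\text{so that}\qquad f^Q=\varphi_l*f^Q+\Lambda b^Q.
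\end{equation*}
The function $b^Q$ is supported within distance $\ell$ of $Q$, and $\Norm{\chi^l\mathsf{k}}{1}\lesssim\ell$.

We have $|\varphi|\lesssim(1+\rho)^{-\nu-1}$. Indeed, $\hat\varphi=1-\hat\Lambda\,\widehat{\chi\mathsf{k}}$ is locally bounded. It decays rapidly, because high derivatives of $(1-\chi)\mathsf{k}$ are integrable. So $\varphi$ is bounded. For $\rho>2$ we have $\varphi=-\Lambda(\chi\mathsf{k})$, and off the origin the kernel of $\Lambda$ is a multiple of $1_{t>0}t^{-3/2}\mathsf{h}_t(x)=O(\rho^{-\nu-1})$. In particular $b^Q\in\cE$. It also follows that $|\pair{\varphi_l*f^Q}{h}|\lesssim\int_Q\cM h$. Hence $\Norm{\sum_Q\varphi_l*f^Q}{2}^2\lesssim\Norm{f}{q}^q$, and this part is again handled in $L^2$.

With $\Psi_\lambda:=R_\lambda(I-R_\lambda)$, the remaining part is
\begin{equation}\label{eq:bad}
  \sum_Q\cK\Lambda b^Q=\sum_Q\sqrt{\cH}\,b^Q=\frac{4}{\pi}\int_0^\infty\sum_Q\Psi_{\sigma\ell}(\ell^{-1}b^Q)\frac{\ud\sigma}{\sigma^2}.
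\end{equation}
By \eqref{eq:L1}, the integral over $\sigma<1$ has $L^1$ norm $O(\Norm{f}{q}^q)$ outside $\bigcup Q^*$.

For $\sigma\geq1$ we use almost orthogonality. The bounds $\Norm{\Lambda R_\lambda}{2\to2}+\Norm{\Lambda^{-1}\cH R_\lambda}{2\to2}\lesssim1/\lambda$ give $\Norm{Z_j\Psi_\lambda}{2\to2}\lesssim\min(2^j/\lambda,\lambda/2^j)$. By interpolation with an exponent in $(p_-,q)$, a positive power of this bound holds on $L^q$. Also $\Norm{v}{q}^q\lesssim\sum_j\Norm{Z_jv}{q}^q$, since $q<2$. Young's inequality for sequences now yields
\begin{equation*}
  \BNorm{\sum_l\Psi_{\sigma2^l}g_l}{q}^q\lesssim\sum_l\Norm{g_l}{q}^q,
\end{equation*}
uniformly in $\sigma$. We apply this to $g_l:=2^{-l}(\chi^l\mathsf{k})*\sum_{Q\in\dy_l}f^Q$. It shows that the integral over $\sigma\geq1$ in \eqref{eq:bad} has $L^q$ norm $O(\Norm{f}{q})$. Thus $\cK$ is of weak type $(q,q)$.

\subsection{The inverse operator}
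For $\cK^{-1}=\Lambda\cH^{-1/2}$ we use the procedure of \cite{BK,HofMa}. Fix $K>\nu/2$ as in Lemma~\ref{lem:parOD}. The operator $J_\lambda:=(R_\lambda^0)^{1/2}$ has the kernel $\lambda^{-1}e^{-t/\lambda^2}\mathsf{k}$. We factor
\begin{equation*}
  \lambda\Lambda R_\lambda^K=(I-R_\lambda^0)^{1/2}\,J_\lambda^{-1}R_\lambda^K.
\end{equation*}
The binomial series of the first factor has coefficients $O(j^{-3/2})$, and the kernel of $(R^0_\lambda)^j$ is a probability density under which $\rho^{1/2}$ has mean $O(\lambda^{1/2}j^{1/4})$. So this factor is convolution with a measure of bounded total variation, whose mass outside $\{\rho\leq\ell\}$ is $O((\lambda/\ell)^{1/2})$. In particular, $\lambda J_\lambda\diverg=(I-R_\lambda^0)^{1/2}\Lambda^{-1}\diverg$ is uniformly bounded on $L^q$. Both $J_\lambda$ and $\lambda J_\lambda\diverg$ are then in $\mathcal{O}(q,q)$, by the decay of their kernels. By \eqref{eq:resId} and Lemma~\ref{lem:parOD}, so is the second factor $J_\lambda^{-1}R_\lambda^K$.

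Let $S_\ell:=I-(I-R_\ell^K)^K\in\mathcal{O}(q,2)$. Then $|\pair{S_\ell f^Q}{h}|\lesssim\int_Q(\cM|h|^2)^{1/2}$. Kolmogorov's inequality gives $\Norm{\sum_QS_\ell f^Q}{2}^2\lesssim\Norm{f}{q}^q$, so this part is handled in $L^2$. For the rest,
\begin{equation*}
  \cK^{-1}(I-S_\ell)f^Q=c\int_0^\infty\lambda\Lambda R_\lambda^{2K}(I-S_\ell)f^Q\frac{\ud\lambda}{\lambda}.
\end{equation*}
We estimate the integrand in $L^1$ outside $Q^*$, using the factorization and \eqref{eq:L1}.

For $\lambda\leq\ell$, the term with $I$ is $O((\lambda/\ell)^{1/2}|Q|)$. The term with $S_\ell$ is $O((\lambda/\ell)|Q|)$, because $S_\ell$ contains the factor $R_\ell^K$, which we move next to $\Lambda$. For $\lambda>\ell$, the identity
\begin{equation*}
  R_\lambda^K(I-S_\ell)=(\ell/\lambda)^{2K}\big[(I-R_\lambda)(R_\ell+\dots+R_\ell^K)\big]^K
\end{equation*}
gives the bound $O((\ell/\lambda)^{2K-\nu}|Q|)$. Integrating in $\lambda$ and summing over $Q$, we conclude that $\cK^{-1}$ is of weak type $(q,q)$.

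\subsection{The upper endpoint}
Let $\cR:=\nabla\cH^{-1/2}$. Let $\tilde\cR$ and $\tilde\cK$ be the analogues of $\cR$ and $\cK$ for $\cH^*$ and $\Lambda^*$. By Corollary~\ref{cor:Kato} for $\cH^*$ and duality, $\sqrt{\cH}$ and $\Lambda$ have the same range in $L^2$. This range contains a dense subspace of $L^2\cap L^p$. So (c) says that $\cR$ is $L^p$-bounded. On $L^2$ we have
\begin{equation}\label{eq:Tlambda}
  T_\lambda:=-\lambda^2\nabla R_\lambda\diverg=\cR(I-R_\lambda)\tilde\cR^*,
\end{equation}
and $T_\lambda$ converges strongly to $T_\infty:=\cR\tilde\cR^*=-\nabla\cH^{-1}\diverg$ as $\lambda\to\infty$.

We already know that (a) implies (b), and (b) clearly implies (c). By Fatou's lemma, (a) also implies (d). Suppose now that (c) or (d) holds but $r:=q_+\leq p$. Then $\cR$ or $T_\infty$, respectively, is $L^r$-bounded. By Lemma~\ref{lem:parOD}, $r<p_+$. Hence $r'$ lies above the exponent $p_-$ of $\cH^*$, and the lower extrapolation shows that $\tilde\cK^*$ and $\tilde\cR^*$ are $L^r$-bounded.

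We claim that $\cR$ is $L^r$-bounded in case (d) as well. Let $T^0_\lambda$ be the operator \eqref{eq:Tlambda} for $B=I$. The resolvent identity gives $(I-T_\lambda\mu)(I+T_\lambda^0\mu)=I$, and this persists for $\lambda=\infty$. For $u\in\cE$,
\begin{equation*}
  \nabla\Lambda^{-1}\tilde\cK^*\sqrt{\cH}u=\nabla\Lambda^{-2}\cH u=(I+T_\infty^0\mu)\nabla u.
\end{equation*}
Therefore $\cR=(I-T_\infty\mu)\nabla\Lambda^{-1}\tilde\cK^*$, which proves the claim.

In both cases, all three factors in \eqref{eq:Tlambda} are uniformly $L^r$-bounded. Thus $r=\sup\cI(\cH)$ belongs to $\cI(\cH)$. This is impossible, since $\cI(\cH)$ is open. So each of (c) and (d) implies (a), and Theorem~\ref{thm:parabolic} is proven.

\end{document}
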